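\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\We}{\operatorname{We}}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Gin}{G^{\rm in}}
\newcommand{\Gout}{G^{\rm out}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
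\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Leonardo da Vinci's paradox at every Weber number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bubble in an ideal liquid can travel along a helix although nothing singles
out a horizontal direction. Gebhard, Niebel and Seis recently proved this for the
two-phase Euler equations with surface tension at sufficiently small axial
Weber number. We remove the restriction on the Weber number. For every positive
Weber number and all but finitely many density ratios, we construct smooth
bubbles and drops of spherical topology, with irrotational flow in both phases,
whose centroids move on circular helices.

The solutions bifurcate from translating chains of almost round beads joined by
thin necks. These chains exist for all Weber numbers and all density ratios.
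In particular, steady axisymmetric bubbles have no maximal Weber number.
The spectrum of a chain is not explicit. We find a simple, nonresonant mode that
displaces the centroid at an imaginary angular velocity, and carry it to real
angular velocities along an irreducible component of a complex spectral curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Air released under water often winds upwards instead of following the vertical.
Leonardo da Vinci drew this motion, and the loss of axial symmetry behind it is
now called Leonardo's paradox \cite{Pro}. The work of Benjamin \cite{Ben} and
Meiron \cite{Mei} suggested that neither viscosity nor gravity is needed to
sustain it: an ideal liquid with surface tension should already carry steadily
spiralling bubbles. Gebhard, Niebel and Seis \cite{GNS} have proved that it does.
For each density ratio they construct near-spherical solutions with helical
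centroid paths, provided that the Weber number is sufficiently small. Their
solutions bifurcate from the rectilinear ones of Meyer, Niebel and Seis \cite{MNS}.

There was reason to think that some bound on the Weber number is necessary.
Miksis, Vanden-Broeck and Keller \cite{MVK} followed the rectilinear branch
numerically and concluded that no steady axisymmetric bubble exists above a
maximal Weber number; see also \cite[Remark~1.3]{MNS}. We show that the equations
impose no such bound, either on rectilinear or on helical motion. Here is a first
form of the result.

\begin{theorem}\label{thm:informal}
For every $\We>0$ there is a finite set $\cO(\We)\subset[0,\infty)$ with the
following property. If the inner-to-outer density ratio does not belong to
$\cO(\We)$, then, for every positive surface tension and every prescribed volume, the
two-phase Euler equations have a relative equilibrium with axial Weber number
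$\We$ whose centroid moves on a circular helix of positive radius and pitch.
The interface is a smooth embedded sphere, and the flow is irrotational in each
phase and has finite energy.
\end{theorem}

\subsection*{The overdetermined free boundary problem}
We use the model of \cite{GNS}. The densities are $\rho^{\rm in}\ge0$ and
$\rho^{\rm out}>0$, and $\sigma>0$ is the surface tension. A relative equilibrium
is a solution that is stationary in a frame translating with speed $V$ along the
$y_3$-axis and rotating about it with angular velocity $\alpha$. Put
$W(y)=\alpha e_3\times y+Ve_3$. The inner phase is a bounded domain
$\Omega\subset\R^3$ whose boundary $\Gamma$ is a smooth embedded sphere, with
outer normal $n$ and mean curvature $H$ ($H=2$ on the unit sphere). The velocity
potentials satisfy
\begin{equation}\label{eq:main}
\begin{aligned}
&\Delta\phi^{\rm in}=0\ \text{ in }\Omega,\qquad
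\Delta\phi^{\rm out}=0\ \text{ in }\R^3\setminus\overline\Omega,\\
&\phi^{\rm out}\to0\ \text{ at infinity},\qquad \nabla\phi^{\rm out}\in L^2,\\
&\partial_n\phi^{\rm in}=\partial_n\phi^{\rm out}=W\cdot n\ \text{ on }\Gamma,\\
&\Big\llbracket\frac\rho2|\nabla\phi-Ve_3|^2
+\rho\alpha\,y\cdot(e_3\times\nabla\phi)\Big\rrbracket+\sigma H
=\text{const}\ \text{ on }\Gamma,
\end{aligned}
\end{equation}
where $\llbracket f\rrbracket=f^{\rm in}-f^{\rm out}$. Smooth solutions of
\eqref{eq:main} give phasewise irrotational relative equilibria of the Euler
equations \cite[Appendix~A]{GNS}. If $\alpha V\ne0$ and the centroid of $\Omega$
lies off the axis, then its laboratory path is a helix of pitch $2\pi V/\alpha$.

\subsection*{Parameters and main results}
With $|\Omega|=\frac{4\pi}3R^3$, the axial Weber number and the density ratio are
\[
\We=\frac{\rho^{\rm out}RV^2}{\sigma},\qquad
\tau=\frac{\rho^{\rm in}}{\rho^{\rm out}}.
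\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that the following holds. Let
$\rho^{\rm out},\sigma,R,V>0$ be arbitrary, and let $N\ge\max\{2,C_0\We^3\}$ be an
integer.
\begin{enumerate}
\item[(i)] There is an axisymmetric domain $\Omega_0$ of volume
$\frac{4\pi}3R^3$, bounded by a smooth embedded sphere, which solves
\eqref{eq:main} for all $\rho^{\rm in}\ge0$ and $\alpha\in\R$. Its radius is a
function of the height with exactly $N$ local maxima.
\item[(ii)] There is a finite set $\cO(\We,N)\subset[0,\infty)$ such that, for each
$\tau\in[0,\infty)\setminus\cO(\We,N)$, problem \eqref{eq:main} has a curve of
smooth solutions $(\Omega_\beta,\alpha_\beta)$, $|\beta|<\beta_0$, through
$\Omega_0$. All of them have volume $\frac{4\pi}3R^3$, axial speed $V$ and angular
velocity $\alpha_\beta>0$. The distance of the centroid of $\Omega_\beta$ from the
axis is $\kappa_0R|\beta|+O(\beta^2)$ with $\kappa_0>0$.
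\end{enumerate}
\end{theorem}

Theorem~\ref{thm:informal} follows by fixing $N$. In particular, at any given
Weber number, helical solutions exist for all sufficiently small positive
density ratios and for all sufficiently large ones.

\begin{remark}
We do not know whether the exceptional set in Theorem~\ref{thm:informal} can be
taken empty. Our proof does not locate it, and it may contain the vacuum case
$\tau=0$. For each fixed $\tau$, including $\tau=0$, small Weber numbers are
covered by \cite{GNS}. Our solutions are far from round: $\Omega_0$ consists of
$N$ beads of radius about $RN^{-1/3}$, so the Weber number of a single bead is
small. There is thus no conflict with the computed branch of \cite{MVK}.
We make no claim about stability.
\end{remark}

\subsection*{Idea of the construction}
Bubbles moving one behind the other in a potential flow repel each other, whereas
a thin neck between them pulls them together. We balance these two forces.
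An axisymmetric flow past $\Omega$ corresponds to the equilibrium charge on a body
of revolution in $\R^5$, and the force across a neck becomes the Coulomb
repulsion between the two parts of that body. It is therefore positive, with upper
and lower bounds independent of $N$. A contraction argument gives chains of $N$
almost unit spheres for all speeds below a threshold independent of $N$.
Their Weber number is about $N^{1/3}V^2$.

For the bifurcation we need a mode of azimuthal weight one that is simple, does
not resonate with other weights, and displaces the centroid. None of these
properties can be read off from a formula. We regard $\alpha$ and
$\mu=\tau\alpha^2$ as independent complex variables. The points at which the
weight-one linearisation has a kernel form a curve in $\CC^2$. At a small imaginary
$\alpha$, a positivity argument yields one point of this curve with all three
properties. They then hold outside a discrete subset of an irreducible component
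through that point. Finally, a Liouville argument shows that \emph{every}
component contains a compact real arc on which $\mu/\alpha^2$ takes all values in
$[0,\infty)$.

\subsection*{Mathematical context}
The closest earlier result is \cite{GNS}, from which we take the formulation and
the plan of bifurcating from a translating solution in a weight-one direction.
The passage to five dimensions is classical \cite{PW,Wei}, and our coordinates on
surfaces of revolution come from Kenmotsu's representation \cite{Ken}.
Spheres joined by necks and held apart by a weak force appear in the work of
Kapouleas \cite{Kap} and Butscher \cite{But}. In the liquid drop model, del Pino,
Frank and Musso \cite{DFM} balance a neck between two spheres against Coulomb
repulsion, and closed necklaces are constructed in \cite{DMZ}. Here the force is
determined by an exterior boundary value problem, and we need open chains with
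estimates uniform in their length. Irreducibility of spectral curves has been
studied since Bender and Wu \cite{BW}. The device of summing the eigenvalues on a
finitely sheeted component and applying Liouville's theorem comes from that
literature; see \cite{DM} and the references there.

\section{Functional-analytic and geometric setup}

\subsection{Nondimensionalisation}
We use cylindrical coordinates $(r,\varphi,z)$ and units in which
$\rho^{\rm out}=\sigma=1$. The remaining unit of length is used to fix the
Bernoulli constant instead of the volume. With $\Phi=\phi-Vz$, the Neumann
condition becomes $\partial_n\Phi=\alpha(e_3\times y)\cdot n$, and we have to solve
\begin{equation}\label{eq:B}
\cB:=H+\tau\Big(\frac12|\nabla\Phi^{\rm in}|^2-\alpha\partial_\varphi\Phi^{\rm in}\Big)
-\Big(\frac12|\nabla\Phi^{\rm out}|^2-\alpha\partial_\varphi\Phi^{\rm out}\Big)=2
\end{equation}
with $RV^2=\We$. Any such solution can be rescaled to the prescribed physical data.

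Given a smooth surface $\Gamma$, let $\cB(\zeta,\alpha,V)$ be the expression in
\eqref{eq:B} for the normal graph $\{y+\zeta(y)n(y)\}$, pulled back to $\Gamma$.
This defines a smooth map from a neighbourhood of $\{0\}\times\R^2$ in
$C^{2,1/2}(\Gamma)\times\R^2$ to $C^{1/2}(\Gamma)$. Indeed, after pulling back to
fixed domains the Neumann problems are given by isomorphisms of H\"older spaces
that depend smoothly on $\zeta$; compare \cite[Section~2]{GNS}. The fluid terms
have one more derivative than $H$, so Schauder theory shows that all solutions are
smooth. We refer to \cite{GT} for standard elliptic estimates.

\subsection{Surfaces of revolution}
Parametrise the profile of a surface of revolution by arclength $s$ from the lower
pole, and write
\[
(r_s,z_s)=(\cos\theta,\sin\theta),\qquad \psi:=\sin\theta=n\cdot e_r,\qquad
H=\theta_s+\psi/r .
\]
Let $\widehat\Omega\subset\R^4\times\R$ be the body of revolution with the same
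profile, and let $\widehat\Gamma$ be its boundary. Let $w$ be harmonic outside
$\widehat\Omega$, with $w=0$ on $\widehat\Gamma$ and $w\to1$ at infinity. Put
$q:=\partial_nw\ge0$. Since $w_{rr}+3w_r/r+w_{zz}=0$, the field
$\frac V2(rw_ze_r-(2w+rw_r)e_3)$ in $\R^3$ is free of divergence and curl. It is
tangent to $\Gamma$ and tends to $-Ve_3$, so it equals $\nabla\Phi^{\rm out}$.
Moreover, $\Phi^{\rm in}$ is constant. For all $\tau$ and $\alpha$, equation
\eqref{eq:B} therefore reduces to
\begin{equation}\label{eq:axi}
H=2+\eps r^2q^2,\qquad \eps:=V^2/8 .
\end{equation}

The relations $r_s=\cos\theta$ and $H=\theta_s+\psi/r$ are together equivalent to
Kenmotsu's equation $(re^{\ii\theta})_s=1+\ii Hre^{\ii\theta}$. Substitute
\begin{equation}\label{eq:ken}
re^{\ii\theta}=\frac\ii2\big(1-be^{\ii t}\big),\qquad b>0 .
\end{equation}
The equation becomes $b_s=-(H-2)\sin t$, $t_s=H-(H-2)b^{-1}\cos t$. For $H$ near
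$2$ and $b$ near $1$ we may use $t$ as the parameter. In terms of
$g:=\frac12b(H-2)s_t$, and with $b=1$, $t=0$ at the lower pole, these equations read
\begin{equation}\label{eq:g}
b=\sqrt{1-4F},\qquad F(t)=F_g(t):=\int_0^tg(t')\sin t'\dd t',\qquad
s_t=\frac12-\frac{g(b-\cos t)}{b^2}.
\end{equation}
Conversely, if $g$ and $F_g$ are small, then \eqref{eq:ken}, \eqref{eq:g} and
$z_t=s_t\psi$ define a profile with mean curvature $H=2+2g/(bs_t)$, as long as
$r>0$. From \eqref{eq:ken} we obtain
\begin{equation}\label{eq:r}
4r^2=(1-b)^2+4b\sin^2(t/2),\qquad r\psi=r^2+F,\qquad r\cos\theta=\tfrac b2\sin t .
\end{equation}
Equation \eqref{eq:axi} is now the fixed-point problem
\begin{equation}\label{eq:fix}
g=\eps\cT(g),\qquad \cT(g):=\tfrac12b\,s_t\,r^2q^2 .
\end{equation}

\subsection{The linearised Bernoulli equation}
A function of \emph{weight} $m$ has the form $\zeta(s)e^{\ii m\varphi}$, and we
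identify it with its amplitude $\zeta$. We write
$\ip\zeta\eta=\int\zeta\bar\eta\,r\dd s$, with norm $\|\cdot\|$, and likewise omit
the factor $2\pi$ from volume integrals of such functions. Let $\Gin h$ and
$\Gout h$ be the traces of the interior and the decaying exterior harmonic
functions with $\partial_n\phi=h$ and $-\partial_n\phi=h$, respectively.
In weight $m\ne0$ these are real, symmetric and positive definite operators,
and $\ip{Gh}h=\int|\nabla\phi|^2$.

\begin{lemma}\label{lem:lin}
Let $\Gamma$ solve \eqref{eq:axi}. Put $v=\nabla\Phi^{\rm out}|_\Gamma$ and
$D\zeta=\Div_\Gamma(\zeta v)$, so that $D^*=-v\cdot\nabla$. Let $\cJ_m$ be the
Jacobi operator $\cJ=-\Delta_\Gamma-|\mathrm{II}|^2$ in weight $m$. Then
$D_\zeta\cB(0,\alpha,V)$ acts in weight $m$ as $L_m(\alpha,\tau\alpha^2)$, where
\begin{equation}\label{eq:L}
L_m(\alpha,\mu):=\cJ_m+\theta_s|v|^2
-(D^*+\ii m\alpha)\Gout(D-\ii m\alpha)-m^2\mu\Gin .
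\end{equation}
For $m=0$ the last term is absent.
\end{lemma}

\begin{proof}
The variations of $H$ and $n$ are $\cJ\zeta$ and $-\nabla_\Gamma\zeta$. Since
$\partial_n^2\Phi^{\rm out}=-\Div_\Gamma v$ and $\nabla\Phi^{\rm in}=0$, the
Eulerian variations $\Phi'$ of the potentials satisfy
\[
\partial_n(\Phi^{\rm out})'=(D-\alpha\partial_\varphi)\zeta,\qquad
\partial_n(\Phi^{\rm in})'=-\alpha\partial_\varphi\zeta .
\]
Differentiating $\partial_n\Phi^{\rm out}=0$ along $v$ gives
$\frac12\partial_n|\nabla\Phi^{\rm out}|^2=-\theta_s|v|^2$. Hence the variation of $\cB$ is
\[
\cJ\zeta+\theta_s|v|^2\zeta+(D^*+\alpha\partial_\varphi)(\Phi^{\rm out})'
-\tau\alpha\partial_\varphi(\Phi^{\rm in})',
\]
which is \eqref{eq:L}.
\end{proof}

\section{The axisymmetric translating branch}\label{sec:axi}

Let $N\ge2$. Let $X$ be the space of $g\in C^{1/2}[0,2\pi N]$ with
$g(2\pi N-t)=g(t)$, normed by $\|g\|_X=\|g\|_{C^{1/2}}+\sup|F_g|$. The function
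$F_g$ has the same symmetry, so it vanishes at both endpoints. For a large
constant $M$ we consider the nonempty closed convex set
\[
\cK=\big\{g\in X:\ g\ge0,\ \ \|g\|_X\le M\eps,\ \
F_g(2\pi j)\ge\eps/M\text{ for }0<j<N\big\}.
\]
We always assume that $\eps\le\eps_0$, where $\eps_0$ depends only on $M$.
Constants $c,C,C_p$, the relation $\asymp$, and terms $o(1)$ as $\eps\to0$ are
uniform in $N$ and $g$. Until $M$ is fixed in Lemma~\ref{lem:self}, the constants
are also independent of $M$.

We place the surface $\Gamma$ defined by $g\in\cK$ symmetrically about $z=0$. Its
$j$th \emph{bead} $\Gamma_j$ is the part $2\pi(j-1)\le t\le2\pi j$. The $j$th
\emph{equator} is $t=(2j-1)\pi$, and $o_j$ is its centre. For $0<j<N$, the $j$th
\emph{neck} is $t=2\pi j$; it has height $z_j$ and centre $p_j$. We put $\ell=r$
between the first and the last equator, and $\ell=1$ on the two remaining caps.

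\subsection{The geometric quantities}

\begin{lemma}\label{lem:geo}
Let $g\in\cK$.
\begin{enumerate}
\item[(a)] We have $0\le F\le M\eps$, and $F\ge\eps/M$ outside the caps. Moreover,
\[
r\asymp F+|\sin(t/2)|,\qquad r\le\psi\le1,\qquad \ell\ge\eps^2 .
\]
In particular, $\Gamma$ is an embedded sphere.
\item[(b)] The principal curvatures are bounded by $C/\ell$. In the ball of radius
$c\ell(x)^2$ about $x\in\widehat\Gamma$, the surface $\widehat\Gamma$ is a single
graph over its tangent plane.
\item[(c)] The bead $\Gamma_j$ is within Hausdorff distance $o(1)$ of the unit
sphere about $o_j$. For $|t-2\pi j|\le\pi$ we have $|z-z_j|\le C(r^2+\eps^{3/4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g\ge0$, the function $F$ increases on the lower half of each bead and
decreases on the upper half. This and \eqref{eq:r} give (a); note that $z$ is
strictly increasing.

The principal curvatures are $\psi/r$ and $H-\psi/r$, and $|H|\le3$. On the caps,
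$\psi/r=1+F/r^2\le C$, because $F\le M\eps t^2$ near $t=0$. Since $z_s\ge r$ and
$|r_s|\le1$, points of the profile at arclength distance at least $c\ell(x)$ from
$x$ differ from $x$ in height by at least $c'\ell(x)^2$. This proves (b).

Finally, $r=|\sin(t/2)|+O(M\eps)$, $s_t=\frac12+O(M\eps)$ and
$0\le\psi-r\le C\min\{1,M\eps/|\sin(t/2)|\}$. The integral of the last function
over a bead is at most $CM\eps\log(1/\eps)\le\eps^{3/4}$. Integration of
$z_t=s_t\psi$ gives (c).
\end{proof}

Harmonic functions decay so fast in the gaps between beads that negative powers
of $\ell$ will be harmless.

\begin{lemma}\label{lem:gap}
Let $u$ be harmonic in $B_1(p_j)\setminus\overline{\widehat\Omega}\subset\R^5$ and
continuous up to $\widehat\Gamma$. Suppose that $|u|\le1$, and that
$|u|\le C_pr^p$ on $\widehat\Gamma$ for every $p$. Then $|u|\le C_p'r^p$
throughout, for every $p$.
\end{lemma}

\begin{proof}
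Let $\eps^{3/8}\le d\le c$. By Lemma~\ref{lem:geo}(c), the part of the domain where
$r\le d$ lies in the slab $|z-z_j|\le h:=Cd^2$. There the harmonic function
\[
\cos\Big(\frac{z-z_j}h\Big)\sum_{k=1}^4\cosh\Big(\frac{x_k}h\Big)
\]
is positive. It is at least $\frac14e^{d/(2h)}$ for $r=d$, and at most $4e^{d/(4h)}$
for $r\le d/4$. The maximum principle gives $|u|\le C_pd^p+16e^{-c/d}$ for
$r\le d/4$. Given a point with small $r$, take $d=\max\{4r,\eps^{3/8}\}$. Since
$r\ge\eps^2$, we have $d\le4r^{3/16}$, and the claim follows.
\end{proof}

\subsection{The force across a neck}

\begin{lemma}\label{lem:self}
There is an absolute constant $M$ such that, for $g\in\cK$,
\[
\cT(g)\ge0,\qquad\|\cT(g)\|_X\le M/2,\qquad
F_{\cT(g)}(2\pi j)\ge2/M\quad(0<j<N).
\]
\end{lemma}

\begin{proof}
For $x\in\widehat\Gamma$, let $B_x$ be the exterior part of a ball about $x$ whose
radius is a small fixed multiple of $\ell(x)^2$. We apply Lemma~\ref{lem:gap} to
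$w$. By Lemma~\ref{lem:geo}(b), the rescaled boundary Schauder estimate loses only
a fixed power of $\ell$. Hence
\begin{equation}\label{eq:w}
\|w\|_{C^{1,1/2}(B_x)}+\|q\|_{C^{1/2}(\widehat\Gamma\cap\partial B_x)}
\le C_p\ell(x)^p\qquad\text{for all }p .
\end{equation}
Thus $\|\cT(g)\|_{C^{1/2}}\le C$. Since $\widehat\Omega\subset\{r\le1\}$, the
maximum principle gives $w\ge1-r^{-2}$ for $r>1$. By Harnack's inequality and the
Hopf lemma,
\begin{equation}\label{eq:qlow}
q\ge c\quad\text{on the zones }Z_j:=\Gamma_j\cap\{r>1/2\}.
\end{equation}

Let $\widehat\Gamma^-$ and $\widehat\Gamma^+$ be the parts of $\widehat\Gamma$
below and above the $j$th neck. The area element is $2\pi^2r^3\dd s$, and the
vertical component of the normal is $n_z=-\cos\theta$. So, by \eqref{eq:r},
\[
F_{\cT(g)}(2\pi j)=\int_{t<2\pi j}q^2r^3\cos\theta\dd s
=-\frac1{2\pi^2}\int_{\widehat\Gamma^-}q^2n_z\dd S .
\]
The function $1-w$, extended by $1$ inside, is the single layer potential of $q$.
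By the jump relation,
\[
\frac12q(x)n(x)=\frac1{|\mathbb S^4|}\,\mathrm{p.v.}\!\int_{\widehat\Gamma}
\frac{x-y}{|x-y|^5}\,q(y)\dd S(y),
\]
and the principal value converges uniformly. Multiply by $q(x)$ and integrate over
$\widehat\Gamma^-$. The contribution of $\widehat\Gamma^-\times\widehat\Gamma^-$
vanishes by antisymmetry. Therefore
\begin{equation}\label{eq:coulomb}
F_{\cT(g)}(2\pi j)=\frac1{\pi^2|\mathbb S^4|}
\int_{\widehat\Gamma^-}\int_{\widehat\Gamma^+}
\frac{z(y)-z(x)}{|x-y|^5}\,q(x)q(y)\dd S(y)\dd S(x).
\end{equation}
The integrand is nonnegative, and the two zones next to the neck contribute at
least $c$ by \eqref{eq:qlow}. For the upper bound we use \eqref{eq:w} and
\begin{equation}\label{eq:kernel}
\int_{\widehat\Gamma^-}\int_{\widehat\Gamma^+}
\frac{\ell(x)^8}{|x-y|^4}\dd S(y)\dd S(x)\le C .
\end{equation}
To see this, note that pairs with $|x-y|\ge10$ contribute at most
$C\sum_{k\le j<k'}|k-k'|^{-4}\le C$. The other pairs lie on a bounded number of
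beads. For them the integrand is bounded unless $y$ belongs to the graph around
$x$ from Lemma~\ref{lem:geo}(b). The integral over that four-dimensional graph is
at most logarithmic in the arclength distance from $x$ to the neck, and this is
integrable in $x$.

We have shown that $c\le F_{\cT(g)}(2\pi j)\le C$. As $F_{\cT(g)}$ varies by at most
$C$ on each bead, it remains to choose $M$ large.
\end{proof}

\subsection{The contraction estimate}
From now on $M$ is fixed. The parametrisation of $\widehat\Gamma$ by $t$ and the
angular variables is of class $C^{1,1/2}$. In this class it depends smoothly on
$g$ in a neighbourhood of $\cK$. At the lower pole this follows from
\eqref{eq:ken}, because $F(t)/t=\int_0^1g(ut)\sin(ut)\dd u$ and
$re^{\ii\theta}/t$ does not vanish. Pulling the Dirichlet problem back to a fixed
domain and using the Schauder theory for equations in divergence form, we see
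that $\cT$ is a smooth map into $X$ on a neighbourhood of $\cK$.

\begin{lemma}\label{lem:contr}
For $g\in\cK$ we have $\|D\cT(g)\|_{X\to X}\le C\Lambda$, where
$\Lambda=\log(1/\eps)$.
\end{lemma}

\begin{proof}
A dot denotes the derivative at fixed $t$ in a direction $\dot g$ with
$\|\dot g\|_X=1$. Let $Y=(\dot r,\dot z)$ be the resulting velocity of
$\widehat\Gamma$. We have $|\dot F|\le1$, and $|\dot F|\le Cr^2$ on the caps. Thus
\eqref{eq:ken} and \eqref{eq:g} give
\[
|\dot b|+|\dot s_t|\le C,\qquad |\dot r|/r+|\dot\theta|\le C/\ell .
\]
The integral of $1/\ell$ over a bead is at most $C\Lambda$. Hence
\begin{equation}\label{eq:Y}
|Y(x)-Y(y)|\le C\Lambda(1+|x-y|).
\end{equation}
Since $(r_t,z_t)=s_t(\cos\theta,\sin\theta)$, the local $C^{1/2}$ norm of the
tangential derivative of $Y$ is bounded by a fixed power of $1/\ell$.

Fix a bead $\Gamma_j$. Subtracting a vertical translation from $Y$ does not change
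$\dot q$, so we may assume that $|Y|\le C\Lambda(1+|k-j|)$ on the $k$th bead. The
Eulerian derivative $w'$ is harmonic, decays at infinity, and equals $-q\,Y\cdot n$
on $\widehat\Gamma$. By the maximum principle,
\[
|w'(x)|\le C\Lambda\sum_{k=1}^N\frac{1+|k-j|}{|x-o_k|^3}.
\]
The right-hand side is at most $C\Lambda$ at exterior points within a bounded
distance of the $j$th bead. Lemma~\ref{lem:gap} and \eqref{eq:w} improve this to
$|w'|\le C_p\Lambda\ell(x)^p$ on $B_x$, for $x$ on that bead. Extend $Y$ to $B_x$
with the same polynomial bounds. The material derivative
$\dot w=w'+Y\cdot\nabla w$ vanishes on $\widehat\Gamma$ and solves
\[
\Delta\dot w=\Div\big((\nabla Y+\nabla Y^{T}-\Div Y)\nabla w\big).
\]
The boundary Schauder estimate and \eqref{eq:w} now bound the local $C^{1,1/2}$
norm of $\dot w$, and hence the local $C^{1/2}$ norm of $\dot q$, by
$C_p\Lambda\ell^p$. Thus $\|\dot\cT\|_{C^{1/2}}\le C\Lambda$.

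It remains to bound $F_{\dot\cT}$, and it suffices to do so at the necks.
Differentiate \eqref{eq:coulomb} in the $t$-parametrisation. The logarithmic
derivative of the area element is $O(1/\ell)$. The derivative of the kernel is
bounded by
\[
C|Y(x)-Y(y)|\,|x-y|^{-5}\le C\Lambda\,\ell(x)^{-p_0}|x-y|^{-4}
\]
for a fixed $p_0$. Here we use the local bound on $Y$ if $|x-y|\le c\ell(x)^2$, and
\eqref{eq:Y} otherwise. The bounds on $q$ and $\dot q$, together with
\eqref{eq:kernel}, give $|F_{\dot\cT}(2\pi j)|\le C\Lambda$.
\end{proof}

\begin{proposition}\label{prop:chain}
There is an absolute constant $\eps_0>0$ such that, for $N\ge2$ and
$0<\eps\le\eps_0$, equation \eqref{eq:fix} has a unique solution $g_\eps\in\cK$.
It defines a smooth solution $\Gamma^\eps$ of \eqref{eq:axi} with the following
properties.
\begin{enumerate}
\item[(a)] We have $|q|+|q_s|\le C_p\ell^p$ for all $p$. As $\eps\to0$, the zones
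$Z_j-o_j$ converge smoothly to a zone of the unit sphere, uniformly in $j$ and $N$.
\item[(b)] The kernel of $L_0$ contains no nonzero function that is even in $z$.
\item[(c)] The Weber number $\We_N(\eps)$ of $\Gamma^\eps$ is smooth in $\eps$, and
\[
\We_N'>0,\qquad \We_N(0+)=0,\qquad \We_N(\eps)\ge4\eps N^{1/3}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:self} and~\ref{lem:contr}, $\eps\cT$ maps $\cK$ into itself and
$\|\eps D\cT\|\le\frac12$. This gives $g_\eps$. Alternating Schauder estimates for
\eqref{eq:axi} and for $w$ give smoothness. Each step loses a fixed power of
$\ell$, so (a) follows from Lemmas~\ref{lem:geo} and~\ref{lem:gap}.

Let $L_0\zeta=0$ with $\zeta$ even. The normal graph of $\lambda\zeta$ is a smooth
symmetric surface of revolution. Its parameter $t$ from \eqref{eq:ken} again runs
from $0$ to $2\pi N$, since $be^{\ii t}=1$ at both poles. So the graph is described
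by a function $g^\lambda\in X$ that depends smoothly on $\lambda$. We have
\[
g^\lambda-\eps\cT(g^\lambda)=\tfrac12bs_t(\cB-2)=O(\lambda^2).
\]
Hence $\partial_\lambda g^\lambda=0$ at $\lambda=0$. As $g^\lambda$ determines the
surface, $\zeta=0$. This proves (b).

The implicit-function theorem continues $g_\eps$ smoothly in $\eps$. The
continuation is nonnegative by \eqref{eq:fix}, and it stays in $\cK$ because of the
margins in Lemma~\ref{lem:self}. So $g_\eps$ is smooth in $\eps$, and
$\|\partial_\eps g_\eps\|_X\le2\|\cT(g_\eps)\|_X\le M$. The volume is
\[
\pi\int_0^{2\pi N}r(r^2+F)s_t\dd t=\frac{4\pi}3N(1+o(1)),
\]
and its derivative in $\eps$ is $O(N)$. Thus $R=N^{1/3}(1+o(1))$ and
$|\partial_\eps\log R|\le C$. Since $\We_N=8\eps R$, we obtain (c).
\end{proof}

\section{Linear analysis at the chain}\label{sec:linear}

Let $\Gamma=\Gamma^\eps$. We shall decrease $\eps_0$ finitely many times, and all
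estimates in this section are uniform in $N$.

\subsection{The quadratic form}
A horizontal translation has weight one and amplitude $\psi$. We factor it out and put
\[
\zeta=f\psi,\qquad Q(\zeta)=\int\psi^2|f_s|^2\,r\dd s,\qquad
\|\zeta\|_E^2=Q(\zeta)+\|\zeta\|^2 .
\]
Let $E$ be the space of $H^1$ functions of weight one with this norm. We write
$Q(\zeta,\eta)$ for the associated sesquilinear form.

\begin{lemma}\label{lem:form}
In weight $m\ge1$ we have $\|\Gin\|,\|\Gout\|\le1/m$ on $L^2$,
$\|D\zeta\|\le C\sqrt\eps\,\|\zeta\|_E$, and
\begin{equation}\label{eq:form}
\ip{(\cJ_m+\theta_s|v|^2)\zeta}\zeta
=Q(\zeta)+(m^2-1)\|\zeta/r\|^2+\ip{U\zeta}\zeta
\end{equation}
with a real function $U$ such that $|U|\le C\eps$. If $m\ge2$ and
$(\alpha,\mu)\in\CC^2$ satisfies $2|\alpha|^2+|\mu|\le m/2$, then $L_m(\alpha,\mu)$
is injective.
\end{lemma}

\begin{proof}
The field $e_r/r$ is divergence-free and has normal component $\psi/r\ge1$ on
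$\Gamma$. For $\phi$ of weight $m$ in either phase, the divergence theorem gives
\begin{equation}\label{eq:trace}
\|\phi\|^2\le2\int|\partial_r\phi|\frac{|\phi|}r\le\frac1m\int|\nabla\phi|^2 .
\end{equation}
This bounds $\Gin$ and $\Gout$. Next, $|v|=\sqrt{2\eps}\,rq$ and
\[
\pm D\zeta=|v|\psi f_s+\Big(|v|_s+|v|\frac{\cos\theta}r
+|v|\frac{\theta_s\cos\theta}\psi\Big)\zeta .
\]
The bound on $D$ follows from $\psi\ge r$, $|\theta_s|\le C/\ell$ and
Proposition~\ref{prop:chain}(a). Translation invariance of the mean curvature gives
$\cJ_1\psi=-H_s\cos\theta$. An integration by parts yields \eqref{eq:form} with
$U=\theta_s|v|^2-H_s\cos\theta/\psi$. By \eqref{eq:axi} and the same bounds,
$|U|\le C\eps$. Since $r\le1$, we conclude that
\[
\Re\ip{L_m\zeta}\zeta\ge\tfrac12Q(\zeta)
+\big(m^2-\tfrac32-m(2|\alpha|^2+|\mu|)\big)\|\zeta\|^2 ,
\]
which proves the last assertion.
\end{proof}

By \eqref{eq:form}, the norm of $E$ is equivalent to the $H^1$ norm for each fixed
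chain.

\subsection{Displacements of single beads}
Let $s_1<\dots<s_N$ be the positions of the equators; note that $\psi(s_j)=1$.
They divide the profile into intervals $I_0,\dots,I_N$. Define $\chi_j$ by
$\chi_j(s_k)=\delta_{jk}$, by $(r\psi^2(\chi_j)_s)_s=0$ on $I_1,\dots,I_{N-1}$, and
by requiring it to be constant on the caps $I_0$ and $I_N$. Then $0\le\chi_j\le1$,
and $\psi_j:=\chi_j\psi$ is supported in $S_j:=I_{j-1}\cup I_j$. Every $\zeta\in E$
splits as
\begin{equation}\label{eq:split}
\zeta=\sum_ja_j\psi_j+\zeta^\perp,\qquad a_j=\zeta(s_j),
\end{equation}
where $\zeta^\perp$ lies in the subspace $E^\perp$ of functions vanishing at all
equators. By construction, $Q(\psi_j,\zeta^\perp)=0$. A subscript on $Q$ restricts
the domain of integration.

\begin{lemma}\label{lem:hat}
For $\zeta\in E$ we have
$\|\zeta-a_j\psi\|^2_{L^2(\Gamma_j)}\le CQ_{\Gamma_j}(\zeta)$ and
$\|\zeta^\perp\|^2_{L^2(I_j)}\le CQ_{I_j}(\zeta^\perp)$. Moreover,
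\[
Q(\psi_j)+\|\psi_j-\psi\one_{\Gamma_j}\|^2\le C\eps,\qquad
\psi_j\ge c\ \text{ on }Z_j,\qquad
\ip{\psi_j}{r\one_{\Gamma_k}}=\tfrac43\delta_{jk}+o(1).
\]
\end{lemma}

\begin{proof}
Consider a half-bead that ends at a neck, and let $u\in[0,\pi]$ be the distance in
$t$ from that neck. By Lemma~\ref{lem:geo} and \eqref{eq:r}, $r\asymp u+\eps$ and
$r\psi\asymp u^2+\eps$. Consequently,
\[
\int_{u}^{\pi}\frac{s_t\dd u'}{r\psi^2}\asymp
\int_u^\pi\frac{u'+\eps}{(u'^2+\eps)^2}\dd u'\le\frac C{u^2+\eps}\le\frac C{r\psi},
\]
and for $u=0$ the integral is comparable to $1/\eps$. On the caps the upper bound
holds with $\eps$ replaced by $0$. By the Cauchy--Schwarz inequality,
$|\zeta-a_j\psi|^2=\psi^2|f-a_j|^2$ is at most $C\psi/r$ times the part of
$Q(\zeta)$ on that half-bead. Integration against $r\dd s$ proves the first two
inequalities. Also, $Q_{I_j}(\psi_j)=(\int_{I_j}\dd s/(r\psi^2))^{-1}\le C\eps$
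for $j<N$, and similarly on $I_{j-1}$. The remaining claims follow by taking
$\zeta=\psi_j$ and using $\int_0^\pi\sin^3\theta\dd\theta=\frac43$.
\end{proof}

\subsection{The elliptic Neumann problems}
The interaction between beads is measured by the symmetric added-mass matrix
$\gamma_{jk}:=\ip{\Gout\psi_j}{\psi_k}$. Its operator norm is at most $C$.

\begin{lemma}\label{lem:blocks}
The following estimates hold in $L^2$.
\begin{enumerate}
\item[(a)] $\gamma_{jk}\ge c^{1+|j-k|}$ and
$\|\one_{S_j}\Gout\one_{S_k}\|\le C\gamma_{jk}$.
\item[(b)] $\|\Gin\sum_ja_j\psi_j-\sum_ja_jr\one_{\Gamma_j}\|=o(1)|a|$ for
$a\in\CC^N$.
\item[(c)] $\|\one_{S_j}\Gin\one_{S_k}\|\le C\gamma_{jk}$ and
$\ip{\Gin\psi_k}{\psi_j}=\frac43\delta_{jk}+o(1)\gamma_{jk}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The amplitude of a harmonic function of weight one solves
$\Delta u-u/r^2=0$. Testing with the negative part shows that $\Gout$ preserves
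positivity. We use Harnack's inequality at a fixed distance from $\Gamma$, where
$u/r$ is harmonic in $\R^5$. We also use it up to the Neumann boundary on the zones
$Z_j$, near which the exterior domain is uniformly smooth.

Let $u\ge0$ be the exterior solution with datum $\psi_k$. Choose a bump function
$\eta\ge0$ near the $k$th equator, with bounded $C^2$ norm, $\partial_n\eta=0$, and
$\ip{\psi_k}\eta\ge c$. Green's formula gives
$c\le\int u\,(-\Delta\eta+\eta/r^2)\le C\int_{\operatorname{supp}\eta}u$. Since $u$
is a supersolution of the homogeneous Neumann problem, a chain of $C(1+|j-k|)$ weak
Harnack inequalities gives $u\ge c^{1+|j-k|}$ on $Z_j$. This proves the lower
bound. By Lemma~\ref{lem:form}, it also proves the upper bound for $|j-k|\le2$.

Now let $u\ge0$ be any exterior solution whose datum vanishes on
$S_{j-1}\cup S_j\cup S_{j+1}$. Consider the part of the exterior with $r<2$ that
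lies between the planes of the equators $j-1$ and $j+1$. For $j=1$ or $j=N$, close
it instead by a hemisphere of radius $2$ about $o_j$. Its boundary consists of
$S_j$ and a part that meets $\Gamma$ only along equators. The maximum principle,
followed by Harnack's inequality, gives
\[
\sup_{S_j}u\le C\inf_{Z_j}u\le C\ip u{\psi_j}.
\]
If $|j-k|\ge3$ and $h$ is supported in $S_k$, we apply this twice:
\[
\sup_{S_j}|\Gout h|\le C\ip{\Gout|h|}{\psi_j}=C\ip{|h|}{\Gout\psi_j}
\le C\|h\|\sup_{S_k}\Gout\psi_j\le C\gamma_{jk}\|h\| .
\]

(b) Choose $C_1$ such that all neck radii are at most $C_1\eps$. For $0<j<N$,
define a Lipschitz function on $\Omega$ by $\eta_j=0$ for $z\le z_j$ and
\[
\eta_j=\min\Big\{1,\ \delta\log_+\frac{|y-p_j|}{C_1\eps}\Big\}\quad\text{for }z>z_j,
\qquad\delta:=\frac2{\log(1/\eps)} .
\]
Then $|\nabla\eta_j|\le\delta/r$, and $\eta_j=\one_{\{z>z_j\}}$ outside a ball of
radius $C_1\sqrt\eps$. Put $\eta_0=1$, $\eta_N=0$ and
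$\eta=\sum_ja_j(\eta_{j-1}-\eta_j)$. The function $re^{\ii\varphi}$ is harmonic
with Neumann datum $\psi$, and every $\xi$ of weight one satisfies
$|\xi|/r\le|\nabla\xi|$. Hence
\[
\Big|\int_\Omega\nabla(\eta re^{\ii\varphi})\cdot\nabla\bar\xi-\ip{\eta\psi}\xi\Big|
\le C\int_\Omega r|\nabla\eta||\nabla\xi|\le C\delta|a|\,\|\nabla\xi\|_{L^2(\Omega)} .
\]
Moreover, $\|\eta\psi-\sum a_j\psi_j\|=o(1)|a|$. The energy estimate and
\eqref{eq:trace} prove (b).

(c) Let $\phi$ be the interior solution with datum $h$ supported in $S_k$, and put
$e_j=\int_{\Omega\cap\{z>z_j\}}|\nabla\phi|^2\le\|h\|^2$. For $j>k$, testing with
$\eta_j^2\phi$ gives
\[
e_{j+1}\le\int\eta_j^2|\nabla\phi|^2\le4\int|\nabla\eta_j|^2|\phi|^2\le4\delta^2e_j .
\]
Inequality \eqref{eq:trace} holds on horizontal slabs, since its proof uses a
horizontal field. Thus $\|\phi\|_{L^2(S_j)}^2\le e_{j-2}$. Together with the
symmetric estimate, this gives
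$\|\one_{S_j}\Gin\one_{S_k}\|\le(2\delta)^{|j-k|-3}$ for $|j-k|\ge4$, which is
$o(1)\gamma_{jk}$ by (a). For $|j-k|\le3$ we use $\gamma_{jk}\ge c$, part (b) and
Lemma~\ref{lem:hat}.
\end{proof}

\section{The spectral curve}\label{sec:curve}

The operators $L_1(\alpha,\mu)\colon E\to E^*$ are Fredholm of index zero and depend
polynomially on $(\alpha,\mu)\in\CC^2$. Set
\[
\Sigma=\{(\alpha,\mu)\in\CC^2:\ \ker L_1(\alpha,\mu)\ne0\}.
\]
We call a point of $\Sigma$ \emph{good} if $\ker L_1$ is spanned by a single function
$\zeta$ with $\ip\zeta r\ne0$, and $L_m$ is injective for all $m\ge2$.
The number $\ip\zeta r$ measures the horizontal displacement of the centroid.

\subsection{A good point at imaginary angular velocity}
We use the Krein--Rutman theorem \cite[Theorem~19.3]{Dei}. Let $\cP$ be a closed
convex pointed cone with nonempty interior in a real Banach space, and let $T$ be a
compact operator that maps $\cP\setminus\{0\}$ into the interior of $\cP$. Then the
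spectral radius of $T$ is a positive simple eigenvalue, with an eigenvector in the
interior of $\cP$.

\begin{lemma}\label{lem:good}
If $\eps_0$ is small enough, then $\Sigma$ contains a good point.
\end{lemma}

\begin{proof}
Put $\lambda=\eps^{1/4}$ and $L=L_1(\ii\lambda,\nu\lambda^2)$. Here $\nu$ ranges over
a compact interval in $(0,\infty)$, which will be chosen independently of $\eps$
and $N$. The operator $L$ is real, and for real functions
\begin{equation}\label{eq:Lreal}
\ip{L\zeta}\eta=Q(\zeta,\eta)+\ip{U\zeta}\eta
+\ip{\Gout(\lambda+D)\zeta}{(\lambda-D)\eta}-\nu\lambda^2\ip{\Gin\zeta}\eta .
\end{equation}
For real $\zeta$ as in \eqref{eq:split}, define $T_\nu\zeta=\sum\tilde a_j\psi_j+\xi$,
with $\xi\in E^\perp$, by
\[
\tilde a_j=a_j+\frac3{4\nu\lambda^2}\ip{L\zeta}{\psi_j},\qquad
Q(\xi,\eta)=Q(\zeta,\eta)-\ip{L\zeta}\eta\quad\text{for all }\eta\in E^\perp .
\]
By Lemma~\ref{lem:hat}, $Q$ is coercive on $E^\perp$. So $T_\nu$ is well defined.
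It is compact, because $L-Q\colon E\to E^*$ is compact. Its fixed points are exactly
the real elements of $\ker L$. Consider the cone
\[
\cP=\big\{\zeta\in E\text{ real}:\ Q_{S_j}(\zeta^\perp)^{1/2}\le\lambda a_j
\text{ for all }j\big\}.
\]

Let $0\ne\zeta\in\cP$. Then $a\ge0$ and $a\ne0$, so all $(\gamma a)_j$ are positive.
Cutting $\zeta^\perp$ at the equators, we write $\zeta=\sum\zeta_k$, where $\zeta_k$
is supported in $S_k$ and $\|\zeta_k-a_k\psi_k\|_E\le C\lambda a_k$. The operator
$D$ is local and has norm $O(\lambda^2)$ from $E$ to $L^2$, and $U=O(\lambda^4)$.
For $\eta$ supported in $S_j$, formula \eqref{eq:Lreal} and the block bounds of
Lemma~\ref{lem:blocks} therefore give
\begin{equation}\label{eq:entry}
\frac{\ip{L\zeta}\eta-Q(\zeta,\eta)}{\lambda^2}
=\sum_ka_k\ip{(\Gout-\nu\Gin)\psi_k}\eta+O\big(\lambda(\gamma a)_j\|\eta\|_E\big).
\end{equation}
First take $\eta=\psi_j$. We have
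$Q(\zeta,\psi_j)=\sum_{|k-j|\le1}a_kQ(\psi_k,\psi_j)=O(\lambda^4(\gamma a)_j)$.
With Lemma~\ref{lem:blocks}(c), we find
\begin{equation}\label{eq:atilde}
\tfrac43\nu\,\tilde a_j=(1+o(1))(\gamma a)_j .
\end{equation}
Next take $\eta=\xi\one_{S_j}\in E^\perp$. The right-hand side of \eqref{eq:entry}
is $O((\gamma a)_j\|\eta\|_E)$, so
\[
Q_{S_j}(\xi)^{1/2}\le C\lambda^2(\gamma a)_j<\lambda\tilde a_j .
\]
Hence $T_\nu\zeta$ lies in the interior of $\cP$.

Let $\varrho(\nu)$ be the spectral radius of $T_\nu$. It is continuous in $\nu$.
Applying \eqref{eq:atilde} to the Krein--Rutman eigenvector, we obtain
\[
\tfrac43\nu\varrho(\nu)=(1+o(1))\frac{a\cdot\gamma a}{|a|^2}.
\]
The quotient lies between two absolute positive constants, because $a\ge0$,
$\gamma_{jk}>0$, $\gamma_{jj}\ge c$ and $\|\gamma\|\le C$. We can thus fix the
interval so that $\varrho(\nu)=1$ for some $\nu$ in it. Then $\ker L$ is spanned by
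one element $\zeta\in\cP$, and $\ip\zeta r=\sum_ka_k(\frac43+o(1))>0$. Finally,
$(2+\nu)\lambda^2\le1$, so $L_m$ is injective for $m\ge2$ by Lemma~\ref{lem:form}.
\end{proof}

\subsection{A region without spectrum}
The next lemma expresses that the outer flow couples displacements of the beads to
their deformations. It is the place where the presence of at least two beads is
essential.

\begin{lemma}\label{lem:free}
If $\eps_0$ is small enough, then $\Sigma$ contains no point with $\alpha^2=\ii$
and $\Re\mu\le0$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of chains with $\eps\to0$ and arbitrary $N\ge2$, and
of such points, with $L_1\zeta=0$ and $\|\zeta\|_E=1$. By Lemma~\ref{lem:form},
\begin{equation}\label{eq:approx}
L_1=Q-\ii\Gout-\mu\Gin+O(\sqrt\eps)\quad\text{as operators }E\to E^*.
\end{equation}
The real part of $\ip{L_1\zeta}\zeta=0$ gives $Q(\zeta)=o(1)$. By
Lemmas~\ref{lem:hat} and~\ref{lem:blocks}(b), we have $|a|\asymp1$ and, in $L^2$,
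\[
\zeta=\sum a_j\psi\one_{\Gamma_j}+o(1),\qquad
\Gin\zeta=\sum a_jr\one_{\Gamma_j}+o(1).
\]
In particular $\ip{\Gin\zeta}\zeta\ge c$. Hence $\mu=-\ii\kappa+o(1)$, where
$\kappa=\ip{\Gout\zeta}\zeta/\ip{\Gin\zeta}\zeta\in[0,C]$. Now \eqref{eq:approx}
shows that $\Gout\zeta-\kappa\sum a_jr\one_{\Gamma_j}=o(1)$ in $E^*$. The zones are
disjoint, and on each of them the norm of $E$ is uniformly equivalent to that of
$H^1$. So the numbers
\[
d_j=\|\zeta-a_jr\|^2_{L^2(Z_j)}+\|\Gout\zeta-\kappa a_jr\|^2_{H^{-1}(Z_j)}
\]
satisfy $\sum d_j=o(|a|^2)$. The exterior solution $\phi$ with datum $\zeta$ has
$\int|\nabla\phi|^2\le C|a|^2$. By averaging over $j$, we find a bead with
$a_j\ne0$ and
\[
\sum_{|k-j|\le1}d_k=o(|a_j|^2),\qquad
\sum_{|k-j|\le1}|a_k|^2+\int_{|z-z(s_j)|<4}|\nabla\phi|^2\le C|a_j|^2 .
\]

Move $o_j$ to the origin, divide by $a_j$, and pass to a weakly convergent
subsequence. The limit is a harmonic function $ue^{\ii\varphi}$ on the connected
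set obtained from $\{r>\frac12,\ |z|<4\}$ by removing a row of touching unit balls.
On the zone of the sphere $|y|=1$ it satisfies $u=\kappa r$ and $-\partial_nu=r$,
with $\kappa\ge0$. On the zone of a neighbouring sphere, $\partial_nu/r$ is constant.
Uniqueness for the Cauchy problem gives
\[
u=r\big(A+B|y|^{-3}\big),\qquad A+B=\kappa,\qquad 2B-A=1 .
\]
Thus $B=(1+\kappa)/3\ne0$. On the neighbouring sphere $y\cdot n=(|y|^2-3)/2$, so
\[
\partial_nu/r=A+B\big(\tfrac92|y|^{-5}-\tfrac12|y|^{-3}\big).
\]
This is not constant, a contradiction.
\end{proof}

\subsection{Continuation to real angular velocities}
The constant $\eps_0$ is now fixed. We also fix $\eps$ and $N$, and allow constants
to depend on them.

Let $\cH$ be the space of $H^{-1/2}$ functions of weight one, with the equivalent
norm $\|\zeta\|_\cH^2=\ip{\Gin\zeta}\zeta$. We also have
$\ip{\Gout\zeta}\zeta\asymp\|\zeta\|^2_\cH$. The form of
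\[
L_1(\alpha,0)=L_1(0,0)+\alpha P-\alpha^2\Gout,\qquad P=\ii(D^*\Gout-\Gout D),
\]
with domain $E$, defines an operator $A(\alpha)$ in $\cH$ with compact resolvent.
It is self-adjoint for real $\alpha$, and $(\alpha,\mu)\in\Sigma$ if and only if
$\mu$ is an eigenvalue of $A(\alpha)$. Choose $C_*$ such that
$A_*:=A(0)+C_*\ge1$. The operator $P$ has order zero and is bounded on $L^2$.
Interpolation between $H^{-1/2}$ and $H^1$ gives
\begin{equation}\label{eq:interp}
\|\zeta\|\le C\|A_*^{1/6}\zeta\|_\cH .
\end{equation}
If $\zeta$ is an eigenfunction with $\|\zeta\|_\cH=1$, and
$x=\|A_*^{1/2}\zeta\|_\cH^2$, it follows that
\begin{equation}\label{eq:range}
|\mu-x|\le C(1+|\alpha|x^{1/3}+|\alpha|^2)\le\tfrac12x+C(1+|\alpha|^2).
\end{equation}
In particular, $|\Im\mu|\le\Re\mu+C(1+|\alpha|^2)$ on $\Sigma$.

Locally, $\Sigma$ is the zero set of the determinant of a holomorphic matrix, by
finite-dimensional reduction. So $\Sigma$ is an analytic curve. We use the following
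standard facts \cite{Chi}. An analytic curve is the union of its irreducible
components. An analytic set that does not contain an irreducible curve meets it in
a closed discrete set. A proper projection of an analytic curve onto a disc is a
finite branched covering.

\begin{lemma}\label{lem:component}
Every irreducible component $\cC$ of $\Sigma$ contains a point $(0,\mu)$ with $\mu>0$.
\end{lemma}

\begin{proof}
We first show that eigenvalues cannot escape to infinity at finite $\alpha$.
With $u=\sqrt r\,\zeta$, we have $\int|u_s|^2\dd s\le C\|\zeta\|_{H^1}^2$ and
$\int|u|^2\dd s\ge\|\zeta\|^2_\cH$. By the min-max principle, the $k$th eigenvalue of
$A_*$ is at least $ck^2$. Hence there are numbers $\Xi_n\to\infty$ at distance at
least $c\,\Xi_n^{1/2}$ from the spectrum of $A(0)$. For $\Re\mu=\Xi_n$, the spectral
theorem gives
\[
\|A_*^{1/3}(A(0)-\mu)^{-1}\|\le C\,\Xi_n^{-1/6}.
\]
By \eqref{eq:interp}, $A(\alpha)-A(0)=A_*^{1/6}K(\alpha)A_*^{1/6}$ in the sense of
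forms, with $K(\alpha)$ bounded on $\cH$ locally uniformly in $\alpha$. Thus, for
each $\varrho>0$ and all large $n$, no point of $\Sigma$ has $|\alpha|\le\varrho$ and
$\Re\mu=\Xi_n$. Together with \eqref{eq:range}, this shows that
\[
\cC\cap\{|\alpha|<\varrho,\ \Re\mu<\Xi_n\}
\]
projects properly to the disc $|\alpha|<\varrho$. It is therefore empty or a finite
branched covering of that disc.

Suppose that the lemma fails. Then the fibre of $\cC$ over $\alpha=0$ consists of
finitely many nonpositive numbers. The number of sheets can be counted at
$\alpha=0$, so it does not depend on $\varrho$ or $n$. Hence $\cC$ itself is a finite
branched covering of the $\alpha$-plane. Let $\Theta(\alpha)$ be the sum of the
values of $\mu$ on the fibre over $\alpha$, counted with multiplicity. This
function is entire, it is real on $\R$, and $\Theta(0)\le0$. By \eqref{eq:range},
$\Re\Theta\ge-C(1+|\alpha|^2)$. The Borel--Carath\'eodory inequality shows that
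$\Theta$ is a polynomial of degree at most two, with real coefficients. Therefore
\[
\Re\big(\Theta(e^{\ii\pi/4})+\Theta(-e^{\ii\pi/4})\big)=2\Theta(0)\le0 .
\]
So $\cC$ contains a point with $\alpha^2=\ii$ and $\Re\mu\le0$, contrary to
Lemma~\ref{lem:free}.
\end{proof}

\begin{proposition}\label{prop:real}
There is a finite set $\cO\subset[0,\infty)$ such that, for each
$\tau\in[0,\infty)\setminus\cO$, there is $\alpha_*>0$ for which
$(\alpha_*,\tau\alpha_*^2)$ is a good point of $\Sigma$, and the function $\zeta_*$
spanning the kernel satisfies
\begin{equation}\label{eq:trans}
\frac{\mathrm d}{\mathrm d\alpha}\Big|_{\alpha=\alpha_*}
\ip{L_1(\alpha,\tau\alpha^2)\zeta_*}{\zeta_*}\ne0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\cC$ be an irreducible component through the good point of
Lemma~\ref{lem:good}. The operators $A(\alpha)$ form a self-adjoint holomorphic
family with constant form domain and compact resolvent. By Rellich's theorem
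\cite[Chapter~VII, \S\S3--4]{Kat}, their eigenvalues and normalised eigenfunctions
can be enumerated as real-analytic functions of $\alpha\in\R$. Near the point given
by Lemma~\ref{lem:component}, $\Sigma$ is the union of the complexified graphs of
finitely many of these eigenvalues. One of them, say $\mu(\alpha)$, lies in $\cC$
near $\alpha=0$. By the identity theorem, $(\alpha,\mu(\alpha))\in\cC$ for all real
$\alpha$. We have $\mu(0)>0$.

We claim that $\mu$ has a positive zero. For $\alpha\ge0$ and $\|\zeta\|_\cH=1$,
estimates \eqref{eq:interp} and \eqref{eq:range} give
\begin{equation}\label{eq:FH}
\mu'=\ip{P\zeta}\zeta-2\alpha\ip{\Gout\zeta}\zeta
\le C(1+|\mu|+\alpha^2)^{1/3}-c\alpha .
\end{equation}
Suppose that $\mu>0$ on $[0,\infty)$. Then $u=1+\mu+\alpha^2$ satisfies
$u'\le C\sqrt u$, so $u\le C(1+\alpha)^2$. By \eqref{eq:FH}, $\mu'\le-c\alpha/2$ for
large $\alpha$, a contradiction. Let $\alpha_1$ be the first positive zero. Then
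$\mu(\alpha)/\alpha^2$ maps $(0,\alpha_1]$ onto $[0,\infty)$.

A point of $\Sigma$ fails to be good precisely if one of the Fredholm operators
\[
\zeta\mapsto\big(L_1(\alpha,\mu)\zeta,\ip\zeta r\big),\qquad
L_m(\alpha,\mu)\quad(m\ge2)
\]
has a kernel. Each of these conditions defines an analytic subset of $\CC^2$, given
locally by the vanishing of minors. None of these sets contains $\cC$, so each
meets the compact arc $\{(\alpha,\mu(\alpha)):0\le\alpha\le\alpha_1\}$ in a finite
set. By Lemma~\ref{lem:form}, only finitely many of them meet it at all. Moreover,
$\alpha\mu'-2\mu$ is analytic and nonzero at $0$, so it has finitely many zeros in
$[0,\alpha_1]$. Let $\cO$ be the set of values of $\mu(\alpha)/\alpha^2$ at all these
exceptional $\alpha\in(0,\alpha_1]$.

For $\tau\notin\cO$, choose $\alpha_*\in(0,\alpha_1]$ with
$\mu(\alpha_*)=\tau\alpha_*^2$. This gives a good point. By the identity in
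\eqref{eq:FH}, the derivative in \eqref{eq:trans} equals
$(\mu'(\alpha_*)-2\mu(\alpha_*)/\alpha_*)\|\zeta_*\|^2_\cH\ne0$.
\end{proof}

\section{The helical branch}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C_0=\eps_0^{-3}$. By Proposition~\ref{prop:chain}(c), there is a unique
$\eps_*\in(0,\eps_0)$ with $\We_N(\eps_*)=\We$. The chain $\Gamma=\Gamma^{\eps_*}$
solves \eqref{eq:B} for all $\tau$ and $\alpha$. By \eqref{eq:r}, the local maxima
of its radius are exactly the $N$ equators. After rescaling, this proves (i).

For (ii), let $\cO(\We,N)$ be the set of Proposition~\ref{prop:real} for this chain.
Fix $\tau\notin\cO(\We,N)$ and the corresponding $\alpha_*$ and $\zeta_*$. The
half-turn $\cR y=(y_1,-y_2,-y_3)$ preserves $\Gamma$, and $\cR W(\cR y)=-W(y)$.
On an $\cR$-invariant domain, the potentials are therefore odd under $\cR$ up to
constants, and $\cB$ is invariant. We work in the spaces of real $\cR$-invariant
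functions on $\Gamma$.

The axisymmetric functions in these spaces are those that are even in $z$. By
Proposition~\ref{prop:chain}(b) and the implicit-function theorem, there is a smooth
curve $\eps\mapsto\zeta_\eps\in C^{2,1/2}(\Gamma)$ of such functions with
$\zeta_{\eps_*}=0$ and
\[
\cB(\zeta_\eps,\alpha,\sqrt{8\eps})=2\qquad\text{for all }\alpha .
\]
By local uniqueness in \eqref{eq:fix}, the graph of $\zeta_\eps$ is $\Gamma^\eps$.

The operator $\mathcal L(\alpha)=D_\zeta\cB(0,\alpha,\sqrt{8\eps_*})$ is a compact
perturbation of $-\Delta_\Gamma$ and is symmetric in $L^2(\Gamma)$. So it is
Fredholm of index zero, and its range is the orthogonal complement of its kernel.
At $\alpha=\alpha_*$, the kernel has no component of weight zero, by
Proposition~\ref{prop:chain}(b). It has no component of weight $m\ge2$, because the
point is good. On the complex line $\ker L_1$, the half-turn acts as an antilinear
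involution. After multiplying $\zeta_*$ by a phase, the invariant kernel is thus
spanned by $\eta=\Re(\zeta_*e^{\ii\varphi})$. By \eqref{eq:trans},
$\mathcal L'(\alpha_*)\eta$ does not lie in the range.

We now use the argument of Crandall and Rabinowitz \cite{CR}, with one more
equation to keep the Weber number fixed. For $\xi\perp\eta$, put
$\zeta=\zeta_\eps+\beta(\eta+\xi)$, let $R(\zeta)$ be the volume radius of its graph,
and consider
\[
\mathcal F(\beta,\xi,\alpha,\eps)=
\Big(\frac{\cB(\zeta,\alpha,\sqrt{8\eps})-2}\beta,\ \ 8\eps R(\zeta)-\We\Big).
\]
This map extends smoothly to $\beta=0$ and vanishes at $(0,0,\alpha_*,\eps_*)$. Its
derivative in $(\xi,\alpha,\eps)$ at that point is block triangular. The diagonal
blocks are the isomorphism
$(\xi,\dot\alpha)\mapsto\mathcal L(\alpha_*)\xi+\dot\alpha\mathcal L'(\alpha_*)\eta$
and the number $\We_N'(\eps_*)>0$. The implicit-function theorem gives a smooth curve
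$(\xi,\alpha,\eps)(\beta)$ of zeros through $(0,\alpha_*,\eps_*)$. The corresponding
surfaces are smooth embedded spheres. They solve \eqref{eq:B} with $\alpha>0$ and
have Weber number exactly $\We$.

It remains to locate the centroid. The horizontal moment of each axisymmetric
chain $\Gamma^\eps$ is zero, and $\xi$ and $\eps-\eps_*$ are $O(\beta)$. Hence
\[
\int_{\Omega_\beta}(y_1+\ii y_2)\dd y
=\beta\int_\Gamma\eta\,re^{\ii\varphi}\dd S+O(\beta^2)
=\pi\beta\,\overline{\ip{\zeta_*}r}+O(\beta^2),
\]
and $\ip{\zeta_*}r\ne0$. Finally, we rescale each solution to the prescribed volume.
Since its Weber number is $\We$, its axial speed becomes $V$. This proves (ii).
\end{proof}

\end{document}
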